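\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ccl}{{\rm ccl}}
\newcommand{\un}{{\rm un}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Precise estimates for the largest complete minor in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ccl(G)$ be the order of the largest complete minor in~$G$. Fountoulakis, K\"uhn and Osthus determined $\ccl(G_{n,p})$ up to a factor $1\pm\eps$ when $np$ is large. We show that it equals an explicit first moment threshold up to a relative error of $O((np)^{-1/10})$ and a rounding error. In particular, if $1/n\ll p\ll 1/\ln n$, then asymptotically almost surely
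$\ccl(G_{n,p})^2=n^2p/(\ln (np)-2\ln\ln (np)-\ln 2+o(1))$.
For $p=c/n$ we define a constant $\gamma(c)$ in terms of the number of spanning trees of the giant component. We prove that $\ccl(G_{n,c/n})\le(\gamma(c)+o(1))\sqrt n$ for all $c>1$, and that for large~$c$ this is tight up to a relative error of $e^{-(\ln c)^2/100}$.
\end{abstract}

\section{Introduction}
\subsection{Main results}

A graph $G$ has a \emph{$K_k$ minor} if it contains $k$ disjoint connected vertex sets, the \emph{branch sets}, with an edge between any two of them. We write $\ccl(G)$ for the largest such~$k$. As usual, $G_{n,p}$ is the binomial random graph, and \emph{a.a.s.}\ means with probability tending to~$1$ as $n\to\infty$.

Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} found the asymptotic value of $\ccl(G_{n,p})$ for constant~$p$. Fountoulakis, K\"uhn and Osthus~\cite{FKO} proved that if $C(\eps)/n\le p=o(1)$, then a.a.s.
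$$\ccl(G_{n,p})=(1\pm\eps)\sqrt{n^2p/\ln(np)}.$$
They also showed that $\ccl(G_{n,c/n})=\Theta(\sqrt n)$ for every constant $c>1$.

Our first result replaces $\eps$ by a power of the average degree. Define $t=t(n,p)>0$ by
\begin{equation}\label{eq:t}
\frac12\left(\frac nt\right)^2(1-p)^{t^2}=n\ln(np).
\end{equation}
The left hand side is roughly the expected number of unjoined pairs in a partition into sets of size~$t$. The right hand side is roughly the logarithm of the number of spanning trees.

\begin{thm}\label{thm1}
There is a constant $C$ such that if $C/n\le p\le 1/2$, then a.a.s.
$$\ccl(G_{n,p})=\left(1\pm C\left((np)^{-1/10}+\frac1t\right)\right)\frac nt .$$
\end{thm}

The term $1/t$ corresponds to changing the size of the branch sets by~$O(1)$. The number $\Lambda:=-t^2\ln(1-p)$ satisfies $\Lambda e^\Lambda=-n\ln(1-p)/(2\ln(np))$. So for $p\le(\ln n)^{-\omega(1)}$ Theorem~\ref{thm1} gives the expansion of $\ccl(G_{n,p})$ to every order in $1/\ln(np)$. The first terms are as follows.

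\begin{corollary}\label{cor}
If $np\to\infty$ and $p=o(1/\ln n)$, then a.a.s.
$$\ccl(G_{n,p})=\sqrt{\frac{n^2p}{\ln(np)-2\ln\ln(np)-\ln2+o(1)}}.$$
\end{corollary}

For $p=c/n$ we can be much more precise. Let $\tau(G)$ be the number of spanning trees of~$G$, and let $G^*$ be the giant component of $G_{n,c/n}$. For $c>1$ the limits in probability
$$\mu(c):=\lim\frac{e(G^*)-|G^*|}{n}\qquad\text{and}\qquad h(c):=\lim\frac{\ln\tau(G^*)}{n}$$
exist and are positive. The first is classical. The second is due to Lyons~\cite{Lyons}, who expressed it through the random walk on a Galton--Watson tree (see also~\cite{LPS}). For $\lambda>1$ put
\begin{equation}\label{eq:phi}
\varphi(\lambda):=\lambda-\theta+(\lambda-1)\ln(1-e^{-\theta}),\qquad\text{where $\theta>0$ solves }\lambda=\frac{\theta}{1-e^{-\theta}}.
\end{equation}
This is the exponential rate, per bin, of the probability that $\lambda K$ random balls occupy all of $K$ bins. It decreases from $1$ to~$0$. If $h(c)<\mu(c)$, let $\lambda_c$ be the solution of $\mu(c)\varphi(\lambda)/\lambda=h(c)$. Otherwise let $\lambda_c:=1$. Put
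$$\gamma(c):=\sqrt{2\mu(c)/\lambda_c}.$$

\begin{thm}\label{thm2}
For every $c>1$, a.a.s.\ $\ccl(G_{n,c/n})\le(\gamma(c)+o(1))\sqrt n$. If $c$ is a sufficiently large constant, then a.a.s.
$$\ccl(G_{n,c/n})\ge\left(1-e^{-(\ln c)^2/100}\right)\gamma(c)\sqrt n.$$
\end{thm}

So the constant in front of $\sqrt n$ is determined up to an error smaller than every power of~$1/c$.

\subsection{Related results and open questions}

For $p=1/2$ it is shown in~\cite{BCE} that a.a.s.\ $\sqrt{\log_2n-a\log_2\log_2n}\le n/\ccl(G_{n,p})\le\sqrt{\log_2n}+4$ for every $a>2$. Thus the coefficient~$2$ of Corollary~\ref{cor} already appears in their upper bound on $\ccl$. For this value of~$p$, Theorem~\ref{thm1} gives nothing new.

Later work on sparse graphs has mainly concerned the order of magnitude. Fountoulakis, K\"uhn and Osthus~\cite{FKO2} treated random regular graphs and the phase transition of~$G_{n,p}$. Erde, Kang and Krivelevich~\cite{EKK} considered random subgraphs of graphs of large minimum degree. Krivelevich and Nenadov~\cite{KN}, and recently under weaker assumptions Li, Xu and Zhou~\cite{LXZ}, found complete minors of order $\Omega(\sqrt{nd/\ln d})$ in edge expanders of maximum degree~$d$.

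We do not prove that $\ccl(G_{n,c/n})/\sqrt n$ converges, and our lower bound needs $c$ to be large. We suspect that for large $c$ the limit is slightly smaller than~$\gamma(c)$. Heuristically, an $e^{-\Theta((\ln c)^2)}$ fraction of the vertices can be moved between branch sets without destroying the minor, so the first moment overcounts. This suggests that the error term in Theorem~\ref{thm2} has the right form, but we have no proof of this. The exponent $1/10$ in Theorem~\ref{thm1} has not been optimized.

\subsection{Strategy of the proofs}

The upper bounds are first moment arguments. For the lower bound in~\cite{FKO}, the candidate branch sets are fixed before the edges between them are exposed. We use the second moment method to choose among almost all spanning forests instead. This only gives an exponentially small probability of success. Following Frieze~\cite{Frieze}, we boost it by a concentration inequality, at the cost of changing a few vertices.

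Such a change could disconnect a branch set. So we build each branch set from a short path, the \emph{handle}, to which many small trees are attached. A change then destroys only a few small trees. The resulting unjoined pairs are joined by a variant of the greedy algorithm of~\cite{FKO}.

For Theorem~\ref{thm2} this is not accurate enough, because both moments are dominated by graphs with slightly atypical local structure. So we first expose almost the whole graph. The only randomness that we keep is the handle to which each small tree is attached. This leads to a large deviation problem for random colourings of bounded degree graphs, which we treat in Section~\ref{sec:col}.

We use Talagrand's inequality~\cite{Tal} in the following form. Let $\cA,\cB$ be events in a finite product space. Suppose that for each $x\in\cA$ there is a set of at most $r$ coordinates on which every $y\in\cB$ differs from $x$ in at least $s$ places. Then
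\begin{equation}\label{eq:tal}
\prob(\cA)\prob(\cB)\le e^{-s^2/(4r)}.
\end{equation}
The Chernoff and bounded differences inequalities, and the basic facts about $G_{n,c/n}$ that we use, can be found in~\cite{JLR}.

\section{The upper bound of Theorem~\ref{thm1}}\label{sec:up}

In this section and the next we write
$$d:=np,\qquad q:=1-p,\qquad b:=1/q,\qquad \Lambda:=t^2\ln b,\qquad\delta:=d^{-1/10}+1/t.$$
Here $o(1)$ denotes a quantity which is small when $d$ is large. As $p\le\ln b\le 2p$, equation~\eqref{eq:t} gives
$$\Lambda=(1+o(1))\ln d,\qquad e^{-\Lambda}=O\left(\frac{\ln^2d}{d}\right),\qquad t^2\ge\max\{\Lambda,1/p\},\qquad \frac nt\ge\sqrt{\frac{nd}{\Lambda}}\ge\frac d{\sqrt\Lambda}.$$
By distinguishing whether $t\le d^{1/10}$, and then using $n\le dt^2$, we obtain
\begin{equation}\label{eq:logs}
(\ln t)/t\le\delta\ln d\qquad\text{and}\qquad(\ln n)/t\le3\delta\ln d.
\end{equation}

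Let $k:=\lceil n/((1-\delta)t)\rceil$. There are at most $\binom Nk n^{N-k}$ forests with $k$ components on a given set of $N$ vertices. So the expected number of forests with $k$ components in $G_{n,p}$ is at most
$$\sum_N\binom nN\binom nk d^{N-k}\le\binom nk(1+d)^n=\exp\big((1+O(\delta))n\ln d\big).$$
Consider such a forest, with components of orders $s_1,\dots,s_k$. We have $\sum_{i<j}s_is_j\le\binom k2(n/k)^2$. So as in~\cite{FKO}, convexity shows that the components are pairwise adjacent with probability at most
$$\exp\Big(-\sum_{i<j}q^{s_is_j}\Big)\le\exp\Big(-\binom k2q^{(n/k)^2}\Big)\le\exp\big(-(1+\delta\Lambda)n\ln d\big).$$
Since $\Lambda$ is large, the product of the two bounds tends to~$0$. Hence a.a.s.\ there is no $K_k$ minor.

\section{The lower bound of Theorem~\ref{thm1}}\label{sec:low}

\subsection{Long paths and unjoined pairs}
The next two lemmas will also be used for Theorem~\ref{thm2}. The first is the depth-first search argument of Krivelevich and Sudakov~\cite{KS}.

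\begin{lemma}\label{lem:path}
Let $p\ge2/n$ and $N\le n/8$, where $N\to\infty$. One can expose some pairs of $G_{n,p}$, all of which meet a set $X$ of $N$ vertices, and a.a.s.\ find a path on at least $N/3$ vertices of~$X$.
\end{lemma}
\begin{proof}
Run depth-first search until the set $X$ of visited vertices has size~$N$. The stack spans a path. If it has fewer than $N/3$ vertices, then all pairs between the other vertices of $X$ and the unvisited vertices have been queried. So the first $7Nn/12$ queries had fewer than $N$ positive answers. The expected number is at least $7N/6$, so a.a.s.\ this does not happen.
\end{proof}

\begin{lemma}\label{lem:join}
Let $B_1,\dots,B_k$ be disjoint connected sets such that at most $U$ pairs of them are unjoined, where $U\to\infty$. Let $P$ be a path disjoint from these sets. Suppose that each vertex of $P$ sends an edge to each $B_i$ independently with probability at least~$\pi$. If $|P|\ge40(U+\sqrt U/\pi)$, then a.a.s.\ there is a complete minor of order at least $k-2\sqrt U$.
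\end{lemma}
\begin{proof}
Let $x\ge1$ be the current number of unjoined pairs. If some set lies in at least $\sqrt x$ of them, we discard it. This decreases $\sqrt x$ by at least $1/2$, so it happens at most $2\sqrt U$ times.

Otherwise we expose the edges at the next $\lceil1/(\pi\sqrt x)\rceil$ vertices of~$P$. This subpath is adjacent to each $B_i$ independently with probability at least $w:=1/(2\sqrt x)$, and by ignoring some edges we may assume equality. The number $Y$ of unjoined pairs with both members adjacent to the subpath satisfies $\E Y=1/4$ and $\E Y^2\le 1/4+1/16+2x^{3/2}w^3<1$. So $\prob(Y>0)\ge1/16$. If $Y>0$, we add the subpath to one member of such a pair, which decreases~$x$.

The number of vertices used is dominated by $\sum_{x\le U}\lceil1/(\pi\sqrt x)\rceil Y_x$, where the $Y_x$ are independent geometric variables with mean~$16$. This sum has mean at most $32(U+\sqrt U/\pi)$ and variance $O(U+\pi^{-2}\ln U)$. Chebyshev's inequality completes the proof.
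\end{proof}

\subsection{The candidate branch sets}
Let $A$ be a large constant and let $d$ be large compared to~$A$. Put
$$r:=\lceil td^{-1/10}\rceil,\quad L:=\left\lceil\frac{(1+A\delta)t}{r}\right\rceil,\quad t_0:=rL,\quad k:=\left\lfloor\frac{(1-50\delta)n}{t_0}\right\rfloor,\quad N:=kt_0,\quad K:=\binom k2.$$
Then $1+A\delta\le t_0/t\le1+(A+1)\delta$ and $1/\delta\le L\le3d^{1/10}$.

Fix a set $V_1$ of $N$ vertices. By Lemma~\ref{lem:path}, the remaining vertices a.a.s.\ span a path of order at least $2\delta n$. We cut it into handles $R_1,\dots,R_k$ of order $r$ and a path $P$ of order at least~$\delta n$. Put $R:=\bigcup R_i$. Let $G$ be the random graph formed by the edges inside $V_1$ and the edges between $V_1$ and~$R$.

A \emph{frame} is a forest on $V_1\cup R$ in which each component consists of one vertex of~$R$, its root, and $L$ vertices of~$V_1$. So a frame has $N$ edges. By Cayley's formula there are $N!\,((L+1)^{L-1}/L!)^{N/L}\ge N^N(eL^2)^{-N/L}$ frames. Hence the expected number $Z_0$ of frames in $G$ satisfies
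\begin{equation}\label{eq:Z0}
\ln Z_0\ge(1-O(\delta))N\ln d,
\end{equation}
where the implicit constant does not depend on~$A$.

A frame partitions $V_1$ into \emph{classes} $B_1,\dots,B_k$ of size $t_0$, where $B_i$ consists of the vertices whose root lies in~$R_i$. A \emph{block} is the set of all $t_0^2$ pairs between two classes. Put $\Lambda_0:=t_0^2\ln b$ and $\rho:=e^{-\Lambda_0}$. Thus $\rho=O(\ln^2d/d)$ is the probability that a block contains no edge. By~\eqref{eq:t},
\begin{equation}\label{eq:u}
u:=\frac{\rho k^2}{2N}\le(1-\omega)\ln d,\qquad\text{where }\omega:=1-e^{-2A\delta\Lambda}\ge\frac{\min\{A\delta\Lambda,1\}}2.
\end{equation}
Let $\beta:=d^{-0.12}$. We call a frame $F$ \emph{good} if the following hold.
\begin{itemize}
\item[(a)] $F\subseteq G$ and every block contains an edge.
\item[(b)] Altogether the sets $B_i\cup R_i$ span at most $8k\Lambda_0$ edges of $G\setminus F$.
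\item[(c)] For every $Y\subseteq V_1$ with $|Y|\le\beta N$, at most $\beta N\ln^3d$ blocks have the following property: both classes contain at most $t_0/\Lambda_0$ vertices of~$Y$, and all edges of the block meet~$Y$.
\end{itemize}
Condition on~(a). By Markov's inequality, (b) holds with probability at least~$3/4$. For~(c), fix $Y$ and let $y_i:=|Y\cap B_i|$. The blocks are independent. If $y_i,y_j\le t_0/\Lambda_0$, then all edges between $B_i$ and $B_j$ meet $Y$ with probability at most
$$\rho\big(q^{-t_0(y_i+y_j)}-1\big)/(1-\rho)=O(\rho\Lambda_0(y_i+y_j)/t_0).$$
These probabilities sum to $O(u\Lambda_0|Y|)=O(\beta N\ln^2d)$. So (c) fails for $Y$ with probability at most $\exp(-\beta N\ln^3d)$. There are at most $(e/\beta)^{\beta N}$ sets~$Y$. Hence the number $Z$ of good frames satisfies
\begin{equation}\label{eq:EZ}
\E Z\ge Z_0(1-\rho)^K/2 .
\end{equation}

\subsection{The correlation between two partitions}
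Let $(B_i)$ and $(B'_i)$ be two partitions of $V_1$ into $k$ classes of size~$t_0$. Put $\alpha_i:=\max_j|B_i\cap B'_j|/t_0$. If $\alpha_i>1/2$, we call $i$ \emph{heavy} and let $f(i)$ be the maximizing~$j$. Let
$$S:=\bigcup_{i\text{ heavy}}(B_i\cap B'_{f(i)})\qquad\text{and}\qquad s:=|S|/N.$$

\begin{lemma}\label{lem:cov}
Condition on the presence of any set of at most $2N$ edges. Then the probability that all blocks of both partitions contain an edge is at most $(1-\rho)^{2K}\exp(us^2N+Nd^{-0.46})$.
\end{lemma}
\begin{proof}
We ignore the blocks which contain one of the given edges. There are at most $2N$ of them in each partition. Now condition on the event that every remaining block $I$ of the first partition contains an edge.

The edge indicators are then negatively associated. Indeed, let $g_1,g_2$ be increasing functions of disjoint sets of pairs in one block, normalized to vanish on the empty graph. The conditional mean of $g_1g_2$ is $\E g_1\E g_2/(1-\rho)$, while the product of the conditional means is $\E g_1\E g_2/(1-\rho)^2$. Negative association is preserved under independent unions. It implies that increasing events on disjoint sets of coordinates hold simultaneously with probability at most the product of their probabilities~\cite{JP}.

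A block $I'$ of the second partition is now empty with probability
$$\rho\prod_I\Big(1-\frac{\rho(q^{-|I\cap I'|}-1)}{1-\rho}\Big)\ge\rho-\frac{\rho^2}{1-\rho}\sum_I(q^{-|I\cap I'|}-1).$$
So the probability in the lemma is at most
$$(1-\rho)^{2K-4N}\exp\Big((1-\rho)^{-2}\sum_{I,I'}\rho^2(q^{-|I\cap I'|}-1)\Big).$$
If $|I\cap I'|\le t_0^2/2$, then $q^{-|I\cap I'|}-1\le2\rho^{-1/2}|I\cap I'|/t_0^2$ by convexity. These terms contribute at most $2K\rho^{3/2}=O(N\ln^2d/\sqrt d)$ to the sum.

For each $I$ there is at most one further term. If $I$ lies between $B_i$ and $B_j$, then $|I\cap I'|\le t_0^2\min\{\alpha_i,\alpha_j\}$. So $i$ and $j$ are heavy, and the term is at most
$$\rho\cdot\rho^{(1-\alpha_i)/2}\rho^{(1-\alpha_j)/2}\le\rho\alpha_i\alpha_j.$$
These terms sum to at most $\rho(sk)^2/2=us^2N$. As $u\rho=O(\ln^3d/d)$, the lemma follows.
\end{proof}

\subsection{The second moment}
Put $\Theta:=Z_0^2(1-\rho)^{2K}\exp(Nd^{-0.46})$. We split $\E Z^2$ according to the value of $s$ for the pair of frames $F,F'$.

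\medskip\noindent\textbf{Case 1: $s\le4/5$.} Here $us^2N\le0.8|S|\ln d$. By Lemma~\ref{lem:cov} these pairs contribute at most $\Theta$ times the mean of $p^{-|F\cap F'|}d^{0.8|S|}$ over uniformly random frames $F,F'$.

Fix $F$, as well as possible values of $S$ and~$f$. For $D\subseteq V_1$, consider the event that $F'$ contains the edge from each $v\in D$ to its parent in~$F$, and that $S\cap B_i\subseteq B'_{f(i)}$ for all heavy~$i$. We claim that this event has probability at most
$$(e^2L/N)^{|D|}(e/k)^{|S\setminus D|}.$$
To see this, generate $F'$ by placing $V_1$ randomly on the non-root positions of an independent random frame. Consider the $j\le2|D|+|S\setminus D|$ vertices of $V_1$ which lie in $D\cup S$ or are parents of vertices in~$D$. Place them in order of their depth in~$F$. There are at most $L$ suitable positions for a vertex in~$D$, at most $t_0$ for a vertex in $S\setminus D$, and at most $N$ for any other. There are at least $(N/e)^j$ placements in total, which proves the claim.

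Now multiply by $p^{-|D|}$ and sum over~$D$. Both $e^2L/(Np)$ and $e/k$ are $O(d^{-0.9})$, so the result is at most $e^{O(Nd^{-0.9})}(O(d^{-0.9}))^{|S|}$. Each heavy class has at most $k2^{t_0}$ choices for $f(i)$ and $S\cap B_i$, and it contains more than $t_0/2$ vertices of~$S$. So the required mean is at most
$$e^{O(Nd^{-0.9})}\big(1+k2^{t_0}d^{-t_0/25}\big)^k=e^{O(Nd^{-0.9})},$$
where we used~\eqref{eq:logs}.

\medskip\noindent\textbf{Case 2: $s>4/5$.} By (b), at most $M:=(et_0)^{8k\Lambda_0}$ good frames give the same partition. So it suffices to count partitions $(B_i')$. Given $F$, $S$ and~$f$, such a partition is determined by the parents in $F'$ of the vertices in $V_1\setminus S$. Give each choice of a parent the weight~$1$ if the edge lies in $F$, and the weight $p$ otherwise. The total weight of all choices is at most
$$\prod_{v\in V_1\setminus S}(d+\deg_F(v))\le d^{N-|S|}e^{2N/d}.$$
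We apply Lemma~\ref{lem:cov}, conditioning on $F$ and on the chosen edges. Since $s^2\le1-1.8(1-s)$, inequality~\eqref{eq:u} gives $us^2\le(1-1.8(1-s)-0.6\omega)\ln d$. So these pairs contribute at most
$$\frac{\Theta}{Z_0}\,M(k+1)^ke^{2N/d}\,d^{(1-0.6\omega)N}\sum_{S\subseteq V_1}d^{-0.8(N-|S|)}.$$
The sum equals $(1+d^{-0.8})^N$. By~\eqref{eq:logs} and $t\ge\sqrt\Lambda$ we have $k\ln(k+1)=O(\delta N\ln d)$ and
$$\ln M=O(N\Lambda(\ln t)/t)=O(\min\{\delta\Lambda,\Lambda^{-1/3}\}N\ln d).$$
If $A$ is large, these terms and the error in~\eqref{eq:Z0} are outweighed by $0.6\omega N\ln d$. So Case~2 contributes at most~$\Theta$.

\medskip
Together with~\eqref{eq:EZ} this gives
\begin{equation}\label{eq:pos}
\prob(Z>0)\ge(\E Z)^2/\E Z^2\ge\exp(-Nd^{-0.45}).
\end{equation}

\subsection{Completing the minor}
We view $G$ as a point in a product space with $N$ coordinates. The coordinate of $v\in V_1$ records the edges from $v$ to $R$ and to earlier vertices of~$V_1$. By~\eqref{eq:tal} and~\eqref{eq:pos}, a.a.s.\ there are a graph $G'$ with a good frame $F$ and a set $X\subseteq V_1$ with $|X|\le3Nd^{-0.225}$ such that $G-X=G'-X$.

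Let $Y$ be the set of non-root vertices in those components of $F$ which meet~$X$. Then $|Y|\le L|X|\le\beta N$. Discard the at most $\beta\Lambda_0k\le\delta k$ classes which contain more than $t_0/\Lambda_0$ vertices of~$Y$. For the other classes, the sets $R_i\cup(B_i\setminus Y)$ are connected in $G_{n,p}$. By~(c), at most $U:=\beta N\ln^3d$ pairs of them are unjoined.

The edges between $P$ and $V_1$ have not been exposed. So we can apply Lemma~\ref{lem:join} with $\pi:=1-q^{t_0/2}\ge\sqrt p/4$. Indeed, $U+\sqrt U/\pi\le U+4n/\sqrt d=o(\delta n)$. Since also $\sqrt U\le\sqrt n=o(\delta k)$, we a.a.s.\ obtain a complete minor of order $(1-O(\delta))n/t$. This proves Theorem~\ref{thm1}.

\section{Random colourings of bounded degree graphs}\label{sec:col}

In this section $\Delta$ is fixed, $k\to\infty$ and $K:=\binom k2$. We assume that $k$ is divisible by all the bounded integers that occur. In the applications this changes $k$ by~$O(1)$.

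Let $H$ be a graph with at most $\Delta k^2$ vertices and maximum degree at most~$\Delta$. Let $\chi:V(H)\to[k]$ be a uniformly random colouring. A pair of distinct colours is \emph{covered} if it appears on the ends of some edge. We write $\un(H)$ for the number of uncovered pairs. All estimates will be uniform in~$H$.

For fixed $\lambda>1$ and $\theta$ as in~\eqref{eq:phi}, we now put
$$\rho:=e^{-\theta},\qquad\vartheta:=1-\rho=\theta/\lambda,\qquad\kappa:=\vartheta-1-\ln\vartheta.$$
Then $\varphi:=\varphi(\lambda)=-\ln\vartheta-\kappa\lambda$ and $\varphi'(\lambda)=\ln\vartheta$.

\subsection{Decoupling the edges}
Suppose that each edge of $H$ has one of three \emph{types}. Order the vertices and orient each edge towards its later end. Let $J=J(H)$ consist of the three $k\times k$ matrices $J_i$, where $J_i(a,b)$ counts the edges of type~$i$ from colour $a$ to colour~$b$.

Given a partition $\cP$ of $[k]$ into $Q$ equal parts, the \emph{shadow} $\xi$ of $\chi$ records the part $\xi(v)$ containing $\chi(v)$, for each~$v$. In the \emph{decoupled model} for $\xi$, each edge independently picks a uniformly random colour in $\xi(v)$ for each of its ends~$v$. We write $\prob^*$ and $\E^*$ for this model.

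\begin{lemma}\label{lem:dec}
For all $\Delta,A,B,Q_0$ and $\eps>0$ there is $Q_1$ such that the following holds for large~$k$. Let $\cP_0$ be a partition of $[k]$ into $Q_0$ equal parts. Let $\Phi=\Phi(J)>0$ change by a factor of at most $A$ whenever one entry changes by~$1$. Then the colourings can be divided into an exceptional set of probability at most $e^{-Bk^2}$ and sets $\Omega_\cP$, such that for all $\cP$ and all shadows~$\xi$
$$\E(\Phi\,1_{\Omega_\cP}\mid\xi)\le e^{\eps k^2}\,\E^*(\Phi\mid\xi).$$
Here $\cP$ runs over the refinements of $\cP_0$ into $Q$ equal parts with $1/\eps\le Q\le Q_1$.
\end{lemma}

Note that there are only $e^{O(k)}$ such partitions. The counting step below is in the spirit of Radhakrishnan's proof~\cite{Rad} of Br\'egman's theorem.

\begin{proof}
Choose constants $\eps_1\gg1/D\gg\delta\gg\eps_2\gg1/T\gg\eps_3$, where $\eps_1$ is small in terms of the given ones. We use the following observation three times. Suppose that for each~$v$, certain colourings of $v$ and its in-neighbours are declared bad, and that these have probability at most~$y$. Among any $s$ vertices there are $s/(\Delta+1)^2$ whose closed in-neighbourhoods are disjoint. So
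\begin{equation}\label{eq:bad}
\prob(\text{at least $s$ vertices are bad})\le2^{\Delta k^2}y^{s/(\Delta+1)^2}.
\end{equation}

At most $\Delta^2k^2/D$ cells $(a,b)$ receive more than $D$ edges. For any fixed set of this many cells, call $v$ bad if one of its in-edges lands in the set. Then $y\le\Delta^3/D$, and there are at most $2^{k^2}$ sets. So by~\eqref{eq:bad}, apart from exceptional colourings, at most $\eps_1k^2$ edges land in cells which receive more than $D$ edges. Delete these edges and call the resulting graph $H'=H'(\chi)$. From now on in-edges refer to~$H'$.

Split the vertices into $T$ almost equal intervals. Let $R^s_i$ be the matrix which counts the edges of $H'$ of type $i$ with head in the intervals $s,\dots,T$. So $R_i^{T+1}=0$. Apply Szemer\'edi's regularity lemma (see~\cite{KSim}) simultaneously to the boundedly many digraphs $\{R_i^s\ge j\}$. This gives a refinement $\cP=\cP(\chi)$ of $\cP_0$ into at least $1/\eps_3$ and at most $Q_1$ equal parts, which is $\eps_3$-regular for all of them.

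Let $d_i^s(\alpha,\beta)$ be the mean of $R_i^s$ on $\alpha\times\beta$. We omit the index~$i$ when it is the type of the edge under consideration. Call a vertex $v$ in the $s$th interval bad if one of the following holds.
\begin{itemize}
\item[(i)] Some in-edge $wv$ satisfies $d^s(\xi(w),\xi(v))>d^{s+1}(\xi(w),\xi(v))+\delta$.
\item[(ii)] $\displaystyle\frac Qk\sum_{b\in\xi(v)}\prod_{w\to v}R^s(\chi(w),b)>\prod_{w\to v}\big(d^s(\xi(w),\xi(v))+\delta\big)$.
\end{itemize}
The entries of $R^s_i-R_i^{s+1}$ sum to $O(\Delta^2k^2/T)$. So if we fix $H'$, $\cP$ and the pairs of parts on which the means drop by more than~$\delta$, then (i) has probability $O(\Delta^3/(\delta T))$. There are at most $2^{\Delta^2k^2}e^{O(k)}$ ways to fix these data.

If we fix $H'$, $\cP$ and all the matrices $R_i^s$, then the probability of~(ii) tends to $0$ with~$\eps_3$. Indeed, suppose that the relevant pairs of parts are regular. By the counting lemma for $K_{j,1}$ and $K_{j,2}$, the left hand side of~(ii) then has mean close to $\prod_{w\to v}d^s(\xi(w),\xi(v))$ and small variance. The number of ways to fix the data is at most $2^{\Delta^2k^2}(D+1)^{3Tk^2}e^{O(k)}$.

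So by~\eqref{eq:bad}, apart from exceptional colourings, at most $\eps_2k^2$ vertices are bad. Let $\Omega_\cP$ be the set of non-exceptional colourings with $\cP(\chi)=\cP$.

Now fix $\cP$, $\xi$, $H'$ and $J':=J(H')$. Let $\mathcal X$ be the set of colourings in $\Omega_\cP$ with these data. For $\chi\in\mathcal X$, obtain $R^{(v)}$ from $J'$ by subtracting the contribution of the edges whose head precedes~$v$. This depends only on the colours of the vertices before~$v$. Put $N_v:=\sum_{b\in\xi(v)}\prod_{w\to v}R^{(v)}(\chi(w),b)$. Consider the random process which gives each $v$ in turn a colour $b\in\xi(v)$ with probability proportional to the corresponding summand. It produces a given $\chi\in\mathcal X$ with probability at least $J'!/\prod_vN_v$, where $J'!$ is the product of the factorials of all entries. Hence
$$|\mathcal X|\cdot J'!\le\max_{\chi\in\mathcal X}\prod_vN_v.$$

Group the edges of $H'$ according to their type and the shadows of their tail and head. Let $m_g$ be the size of group~$g$, and put $E:=(k/Q)^2$. If $e$ is the $j(e)$th last edge of its group and its head lies in the $s$th interval, then the corresponding mean $d^{s+1}$ is at most $j(e)/E$. As $R^{(v)}\le R^s$, every vertex $v$ which is not bad satisfies
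$$N_v\le\frac kQ\prod_{e=wv}\Big(\frac{j(e)}E+2\delta\Big).$$
For bad vertices this holds up to a factor $(D/\delta)^\Delta$. Since $\ln(1+x)\le\sqrt x$, the Cauchy--Schwarz inequality gives
$$\sum_g\sum_{j\le m_g}\ln(1+2\delta E/j)\le\sum_g2\sqrt{2\delta Em_g}=O(\Delta\sqrt\delta\,k^2).$$
Altogether
$$\prob(\mathcal X\mid\xi)=\frac{|\mathcal X|}{(k/Q)^{|H|}}\le\frac{e^{\eps k^2/2}}{J'!}\prod_g\frac{m_g!}{E^{m_g}}=e^{\eps k^2/2}\,\prob^*(J(H')=J'\mid\xi).$$
Finally, multiply by $\Phi(J')$ and sum over $J'$ and~$H'$. In both models $\Phi(J(H))$ and $\Phi(J(H'))$ differ by a factor of at most $A^{\eps_1k^2}$. There are at most $e^{\eps k^2/4}$ choices for~$H'$. The lemma follows.
\end{proof}

The decoupled model is easy to estimate. For parts $\alpha\ne\beta$, let $x_i(\alpha,\beta)$ be the number of edges of type $i$ between them, divided by $(k/Q)^2$. Suppose that $\Phi$ is a product over all pairs of distinct colours of $g(j_1,j_2,j_3)\le1$, where $j_i$ counts the edges of type $i$ covering the pair. A Poisson variable with mean $\vartheta m$ equals $m$ with probability at least $e^{-\kappa m}/(3\sqrt{m+1})$. So by replacing the number of edges of each type between any two parts by such a variable, we obtain
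\begin{equation}\label{eq:poi}
\E^*(\Phi\mid\xi)\le e^{\kappa e(H)+o(K)}\prod_{\alpha<\beta}\big(\E g(Y_1,Y_2,Y_3)\big)^{(k/Q)^2}.
\end{equation}
Here the $Y_i$ are independent Poisson variables with means $\vartheta x_i(\alpha,\beta)$.

\begin{corollary}\label{cor:up}
For all $\lambda>1$ and $\eps>0$ there is $\eps'>0$ such that the following holds for all fixed $\Delta,Q_0$ and large~$k$. Let $e(H)\le(\lambda+o(1))K$. Let $\cE$ be an event determined by the shadow with respect to a partition into $Q_0$ equal parts. Then
$$\prob(\un(H)\le\eps'K\text{ and }\cE)\le e^{-(\varphi-\eps)K}\prob(\cE)+e^{-3K}.$$
\end{corollary}
\begin{proof}
Use a single type and $\Phi:=\zeta^{\un(H)}$, where $\zeta$ is small in terms of $\lambda$ and~$\eps$. The function $y\mapsto\ln(1-(1-\zeta)e^{-y})$ is increasing and concave. So for every~$\xi$ the logarithm of~\eqref{eq:poi} is at most
$$K\big(\kappa\lambda+\ln(1-(1-\zeta)\rho)+O_\lambda(1/Q)+o(1)\big)\le-(\varphi-\eps/3)K,$$
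provided that $Q$ is large. Now apply Lemma~\ref{lem:dec} with sufficient accuracy, sum over~$\cP$, and choose $\eps'$ so that $\zeta^{-\eps'}\le e^{\eps/3}$.
\end{proof}

\subsection{Covering almost all pairs}
The matching lower bound uses the semi-random method of R\"odl~\cite{Rodl}.

\begin{lemma}\label{lem:nib}
Fix $\lambda>1$ and $\eps>0$. If $e(H)=(\lambda+o(1))K$, then $\prob(\un(H)\le\eps K)\ge e^{-(\varphi+\eps)K}$ for large~$k$.
\end{lemma}
\begin{proof}
We construct a distribution $\prob'$ on colourings under which a.a.s.\ $\un(H)\le\eps K$, and whose relative entropy $\mathcal D$ with respect to $\prob$ is at most $(\varphi+\eps/2)K$. This suffices, as $\prob(\cA)\ge\exp(-(\mathcal D+\ln2)/\prob'(\cA))$ for every event~$\cA$.

Choose $\eps\gg\eps_0\gg1/Q,1/T$. Let $w(x):=1/(1-e^{-\theta(1-x)})$. For $0\le s<T$ put $w_s:=w(s/T)$ if $s/T\le1-\eps_0$, and $w_s:=1$ otherwise. Define
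$$u_0:=1,\qquad z_s:=1+u_s(w_s-1),\qquad u_{s+1}:=u_s\exp\big(-\lambda w_s/(Tz_s)\big).$$
On $[0,1-\eps_0]$ this is a discretization of the equation $u'=-\lambda uw/(1+u(w-1))$. Its solution is $u(x)=(e^{-\theta x}-\rho)/\vartheta$, for which $1+u(w-1)=1/\vartheta$. In particular $u_T\le\eps/2$.

Split the colours into $Q$ \emph{palettes} of size $k':=k/Q$. Give each vertex a random palette and a random \emph{batch} number $0\le s<T$. A.a.s., for all palettes $\beta<\alpha$ and all~$s$, there are $(1+o(1))\lambda k'^2/T$ edges between the vertices of $\beta$ and batch $s$ of~$\alpha$. We treat the palettes in turn, and the batches of each palette in turn. Every vertex receives a colour from its own palette, and each colour will have conditional probability $O(1/k)$. So a union bound shows that a.a.s.
\begin{itemize}
\item[($*$)] for all colours $b,b'$, possibly equal, at most $\sqrt k$ vertices have two distinct neighbours coloured $b$ and~$b'$.
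\end{itemize}

Suppose that we have reached palette~$\alpha$. Call a colour $b$ of an earlier palette \emph{typical} if each batch of $\alpha$ contains $(1+o(1))\lambda k'/T$ vertices with a neighbour of colour~$b$. We will see inductively that a.a.s.\ all but $o(k)$ earlier colours are typical. If this or ($*$) fails, we colour all remaining vertices uniformly from their palettes. Otherwise we condition on the earlier palettes.

Let $N(v)$ be the set of typical colours on the neighbours of~$v$. For $a\in\alpha$ and typical~$b$, call the pair $ab$ \emph{open} until some $v$ with $b\in N(v)$ receives colour~$a$. At the start of batch $s$, put $W(a,b):=w_s/z_s$ if $ab$ is open and $W(a,b):=1/z_s$ otherwise. Each vertex $v$ of the batch independently receives colour $a$ with probability
$$p_v(a):=\frac1{k'n_v}\prod_{b\in N(v)}W(a,b),$$
where $n_v$ is the normalizing factor. Note that $W$ and $n_v$ are bounded away from $0$ and~$\infty$.

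We claim that at the start of batch~$s$, any bounded number of distinct pairs are open asymptotically independently, each with probability $u_s+o(1)$, uniformly in the choice of the pairs. This is trivial for $s=0$. Suppose that it holds for~$s$. Then every product of boundedly many distinct entries of $W$ has mean $1+o(1)$. By computing first and second moments we obtain the following estimates in probability.
\begin{itemize}
\item[(i)] $n_v=1+o(1)$ for each $v$ in the batch. So we may ignore $n_v$ in the next two sums, which run over the batch.
\item[(ii)] $\sum_{v:\,b\in N(v)}p_v(a)=\lambda W(a,b)/T+o(1)$ for each pair $ab$. Indeed, by ($*$) we have $N(v)\cap N(v')=\{b\}$ for all but $o(k^2)$ pairs $v,v'$ in this sum.
\item[(iii)] $\sum_vy_vp_v(a)=\sum_vy_v/k'+o(k)$ for any fixed weights $y_v\in[0,\Delta]$. Indeed, $N(v)\cap N(v')=\emptyset$ for all but $o(k^4)$ pairs $v,v'$.
\end{itemize}
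Given the past, the vertices of the batch are independent. Each closes a given pair with probability $O(1/k)$. By ($*$), the probability that some vertex closes two given pairs is~$o(1)$. So (ii) shows that any bounded number of open pairs stay open asymptotically independently, with probability $\exp(-\lambda w_s/(Tz_s))+o(1)$ each. This proves the claim for $s+1$.

Next apply (iii), where $y_v$ is the number of neighbours of $v$ in a given batch of a later palette, and sum over~$s$. Together with Chebyshev's inequality and~($*$), this shows that each $a\in\alpha$ will be typical with probability $1-o(1)$. So a.a.s.\ all but $o(k)$ colours will be typical, as required.

By the claim, a.a.s.\ at most $(u_T+1/Q+o(1))K\le\eps K$ pairs remain uncovered. By (i) and~(ii), batch $s$ contributes $(\lambda/T)\E(W\ln W)+o(1)$ to $\mathcal D$ for each pair $ab$. Here $\E(W\ln W)=(u_sw_s/z_s)\ln w_s-\ln z_s+o(1)$, and the main term is nonnegative. Hence
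$$\frac{\mathcal D}K\le\lambda\int_0^1\big(e^{-\theta x}\ln w(x)+\ln\vartheta\big)\,dx+\frac\eps2=\lambda\rho-\ln\vartheta+\lambda\ln\vartheta+\frac\eps2=\varphi+\frac\eps2.$$
The integral is evaluated by substituting $y=e^{-\theta x}$.
\end{proof}

\section{The upper bound of Theorem~\ref{thm2}}\label{sec:up2}

From now on $G:=G_{n,c/n}$ and $p:=c/n$, and we write $\mu,h,\gamma$ for $\mu(c),h(c),\gamma(c)$. We need the following simple fact. A tree with maximum degree at most $D$ and at least $L$ vertices can be partitioned into subtrees of order between $L$ and~$DL$. To see this, root it at a leaf, repeatedly cut off a minimal set of at least $L$ vertices consisting of a vertex and all its descendants, and add the remainder to the last part.

A.a.s.\ every component other than $G^*$ has $O(\ln n)$ vertices. A $K_k$ minor in $G^*$ forces $\binom k2-k\le e(G^*)-|G^*|$. This settles the case $\lambda_c=1$.

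So let $\lambda_c>1$, and fix $x>0$ small enough that $\lambda:=\lambda_c/(1+x)>1$. Let $k=(1+x)\gamma\sqrt n+O(1)$ and $K:=\binom k2$. Then
\begin{equation}\label{eq:upk}
\lambda K=(1+x+o(1))\mu n\qquad\text{and}\qquad\varphi(\lambda)K\ge(1+2x)hn.
\end{equation}
Let $\eta>0$ be small in terms of $c$ and~$x$, with $D:=1/\eta$ an integer. We write $o_\eta(1)$ for a quantity which tends to $0$ with~$\eta$.

There is a constant $f$ such that a.a.s.\ the maximal forests of $G$ have $(f+o(1))n$ edges, and there are $e^{(h+o(1))n}$ of them. Every forest extends to a maximal one. So a.a.s.\ $G$ has the following properties, which are inherited by subgraphs. We call a graph with these properties \emph{tame}.
\begin{itemize}
\item At most $\eta n$ edges meet a vertex of degree greater than~$D$.
\item There are at most $e^{(h+o_\eta(1))n}$ spanning forests with at least $(f-3\eta)n$ edges.
\end{itemize}

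Suppose that $G^*$ has a complete minor of order $\lceil(1+2x)\gamma\sqrt n\rceil$. Extend its branch sets so that they partition~$G^*$. Take spanning trees of these sets and of the other components of~$G$. Label the $k$ smallest branch sets by $1,\dots,k$. Each of them has at most $\Gamma n/k$ vertices, where $\Gamma=\Gamma(x)$.

From the $k$ labelled trees, delete the edges which meet a vertex of degree greater than~$D$. Then delete at most $\eta n$ further edges, to obtain \emph{pieces} of order at most~$D^2$. Call the at most $2\eta n$ deleted edges \emph{links}. Let $G'$ and $F'$ be obtained from $G$ and from the forest by removing the links. Then $G'$ is tame, $e(F')\ge(f-3\eta)n$ and $e(G')-e(F')\le(\mu+\eta)n$. There are at most $3\eta n$ pieces.

Let $H$ be the graph on the pieces, in which two pieces are adjacent if $G'$ contains an edge between them whose ends have degree at most $D$ in~$G'$. Then $H$ has maximum degree at most $D^3$, and $e(H)\le\lambda K$. The labels define a colouring $\chi$ of $H$ with $\un(H)\le\eta n$.

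We bound the probability of all this by summing over $G'$, $F'$, the set of pieces, $\chi$ and the links. Each link multiplies $\prob(G=G')$ by $p/(1-p)$. Suppose that a colour class consists of pieces $P_1,\dots,P_j$ with $s\le\Gamma n/k$ vertices in total. They can be linked into a tree in $s^{j-2}\prod|P_i|$ ways. These have total weight at most $n(2c\Gamma D^2/k)^j$. So the sum over $\chi$ and the links is at most
$$n^k(2c\Gamma D^2)^{3\eta n}\,\prob(\un(H)\le\eta n),$$
where the probability refers to a uniformly random colouring. By Corollary~\ref{cor:up} this is at most $e^{-\varphi(\lambda)K+o_\eta(1)n}$. Here it matters that $\eps'$ in that corollary does not depend on~$\Delta$.

There are $e^{o_\eta(1)n}$ choices for the set of pieces and at most $e^{(h+o_\eta(1))n}$ choices for~$F'$. The probabilities $\prob(G=G')$ sum to at most~$1$. By~\eqref{eq:upk} the total is at most $e^{-xhn}$. As $x$ was arbitrarily small, this proves the upper bound.

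\section{The lower bound of Theorem~\ref{thm2}}\label{sec:low2}

Let $c$ be a large constant and put
$$\ell:=\ln c,\qquad\eta:=e^{-\ell^2/50},\qquad M:=\eta^{-20},\qquad L:=\lceil\eta^{-30}\rceil.$$
We write $O^*(\eta)$ for a quantity bounded by $c^{O(1)}\eta$, and $\sim$ for asymptotic equality as $c\to\infty$. Note that $\mu=c/2-1+O(\eta)$.

\subsection{An expanding subgraph}
Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are independent binomial random graphs and $G_1$ has edge probability $2/n$. Then $G_2$ has edge probability at least $c/(2n)$. Apply Lemma~\ref{lem:path} to $G_1$. This gives a set $X$ of $\lceil\eta n\rceil$ vertices containing a path of order at least $\eta n/3$. Now expose $G-X$, which is a binomial random graph with edge probability~$p$. The edges of $G_2$ meeting $X$ remain unexposed.

By the Chernoff bound and a union bound, a.a.s.\ every vertex set $S$ satisfies
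\begin{equation}\label{eq:sparse}
e(S)\le\frac c2\Big(\frac{|S|}n+\frac1{20}\Big)|S|.
\end{equation}
Delete the $e^{-\Omega(c)}n$ vertices of $G-X$ whose degree in $G-X$ is not $(1\pm0.01)c$. Then repeatedly delete any vertex with more than $0.09c$ deleted neighbours. By~\eqref{eq:sparse} this stops before the number of deleted vertices has doubled.

The remaining graph $G_0$ has all degrees between $0.9c$ and $1.01c$. A.a.s.\ it contains all but $2\eta n$ vertices and all but $O(c\eta n)$ edges of~$G$. Also, a.a.s.\ it has only $o(n)$ cycles of length at most $10cL$. We call these cycles \emph{short}.

By~\eqref{eq:sparse}, at least $0.3c|S|$ edges of $G_0$ leave each set $S$ with $|S|\le n/2$. Mohar~\cite{Mohar} showed that the second smallest Laplacian eigenvalue of a graph with isoperimetric number $i$ and maximum degree $\Delta$ is at least $i^2/(2\Delta)$. For $G_0$ this is at least $c/25$, so all effective resistances are at most $50/c$. The probability that a uniform spanning tree $T$ contains a given set of edges is at most the product of their effective resistances~\cite{BP}. So for every $I\subseteq E(G_0)$,
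\begin{equation}\label{eq:ust}
\prob(I\subseteq T)\le(50/c)^{|I|}.
\end{equation}
Every spanning tree of $G^*$ can be obtained from one of $G_0$ by deleting $O(c\eta n)$ edges and adding some edges outside~$G_0$. Hence a.a.s.
\begin{equation}\label{eq:tau}
\ln\tau(G_0)\ge(h-O^*(\eta))n.
\end{equation}
Moreover $(c/50)^{|G_0|-1}\le\tau(G_0)\le(2c)^n$ and $\tau(G_0)\le\tau(G^*)$, so $h\sim\ell$. From now on we fix~$G_0$.

Let
$$k=(1-\sqrt\eta/2)\gamma\sqrt n+O(1),\qquad K:=\binom k2,\qquad m:=\lceil(\mu-c^2\eta)n\rceil,\qquad\lambda:=\lim_{n\to\infty} m/K.$$
We use the notation of Section~\ref{sec:col} for this~$\lambda$. For large $\lambda$ we have $\kappa\le\rho^2$ and $\varphi\sim-\varphi'\sim\rho$. Also $\lambda/\lambda_c-1\sim\sqrt\eta$. It follows that
\begin{equation}\label{eq:par}
\lambda\sim\theta\sim\ell,\qquad\rho K\sim\ell n,\qquad\varphi/\lambda\sim2\ell/c,\qquad\varphi K\le(h-\sqrt\eta)n.
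\end{equation}

\subsection{The candidate branch sets}
Cut the path in $X$ into $k$ handles of order $\lfloor\eta n/(6k)\rfloor$ and a path $P$ of order at least $\eta n/6$. Call a vertex $v$ of $G_0$ \emph{anchored} if it sends an edge of $G_2$ to some handle. The vertices are anchored independently, with probability at least~$\eta$. If $v$ is anchored, let $\chi(v)\in[k]$ be a uniformly random one among the handles it is joined to in~$G_2$. Otherwise choose $\chi(v)$ uniformly from~$[k]$. By symmetry, $\chi$ is a uniformly random colouring which is independent of the set of anchored vertices.

For each spanning tree $T$ of $G_0$, fix in advance a partition into subtrees of order between $L$ and $2cL$. We call them \emph{pieces}. A piece is \emph{spoilt} if it contains fewer than $M$ anchored vertices, or a vertex of degree greater than $c^{0.1}$ in~$T$, or a vertex within distance $10cL$ of a short cycle. Call $T$ \emph{nice} if at most $\eta n$ vertices lie in spoilt pieces.

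A given piece has fewer than $M$ anchored vertices with probability at most $e^{-\eta L/8}$, independently of the other pieces of its tree. By~\eqref{eq:ust}, a given vertex has degree at least $j$ in a uniform spanning tree with probability at most $51^j/j!$. For $j>c^{0.1}$ this is much smaller than $\eta/(cL)$. So by the inequalities of Chebyshev and Markov, a.a.s.\ the set of anchored vertices is such that at least half of the trees are nice. We fix such a set. Only $\chi$ is still random.

A \emph{configuration} $\sigma$ consists of a nice tree together with an anchored \emph{root} in each unspoilt piece. Let $\nu$ be the distribution in which first the tree and then the roots are chosen uniformly. At least $m$ edges of $G_0$ join two different unspoilt pieces. We choose $m$ of them and call them the \emph{cross edges} of~$\sigma$. All but $O(c^2\eta n)$ edges of $G_0$ are cross edges or tree edges inside unspoilt pieces.

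Let $H_\sigma$ be the graph on the roots, in which each cross edge joins the roots of its two pieces. As there are no short cycles near these pieces, $H_\sigma$ is a simple graph. It has $m$ edges, at most $n/L$ vertices and maximum degree at most $3c^2L$. The $i$th candidate branch set consists of the $i$th handle and all pieces whose root has colour~$i$. These sets are connected, and at most $\un(H_\sigma)$ pairs of them are unjoined.

Let $\eps>0$ be sufficiently small in terms of~$c$. Take $Q_1$ from Lemma~\ref{lem:dec} with $\Delta:=6c^2L$, $A:=\eps^{-2}$, $B:=2$ and $Q_0:=1$. Consider a partition $\cP$ of $[k]$ into $Q$ equal parts, where $1/\eps\le Q\le Q_1$. For a part $\alpha$, let $V_\alpha$ be the union of the unspoilt pieces of $\sigma$ whose root has a colour in~$\alpha$. We say that $\sigma$ is \emph{$\cP$-balanced} if the following hold.
\begin{itemize}
\item[(B1)] There are $(1\pm\eps)\lambda(k/Q)^2$ cross edges between $V_\alpha$ and $V_\beta$, for all $\alpha\ne\beta$.
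\item[(B2)] $|V_\alpha|=(1\pm0.01)n/Q$ for all~$\alpha$.
\item[(B3)] For each $\alpha$ and each set of $\lceil Q/2\rceil$ other parts~$\beta$, all but at most $c^2\eta n/Q$ vertices of $V_\alpha$ send at least $c/4$ cross edges to the union of these~$V_\beta$.
\end{itemize}
These properties depend only on the shadow of~$\chi$. All but $O(c\eta n)$ vertices have at least $0.8c$ cross edges, and the cross edges at a vertex lead to different pieces. So by the Chernoff bound, the expected number of exceptional vertices in (B3) is $O(c\eta n/Q)$. The bounded differences inequality now shows that $\sigma$ fails to be $\cP$-balanced with probability at most $e^{-\delta K}$, for some $\delta=\delta(c,\eps)>0$.

Let $\cA_\sigma$ be the event that $\un(H_\sigma)\le\eps^2K$ and $\sigma$ is $\cP$-balanced for all these~$\cP$. Let
$$Z:=\sum_\sigma\nu(\sigma)1_{\cA_\sigma}.$$
Choose $\eps_1\ll\delta,\eps$. Let $\eps'\le\eps_1$ be given by Corollary~\ref{cor:up} for~$\eps_1$. By Lemma~\ref{lem:nib}, the event $\un(H_\sigma)\le\eps'K$ has probability at least $e^{-(\varphi+\eps_1)K}$. By Corollary~\ref{cor:up}, the part of this event in which $\sigma$ is unbalanced for some $\cP$ has probability at most $e^{O(k)}(e^{-(\varphi-\eps_1+\delta)K}+e^{-3K})$. Hence
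\begin{equation}\label{eq:EZ2}
\E Z\ge e^{-(\varphi+\eps)K}.
\end{equation}

\subsection{The correlation between two configurations}
Consider two configurations $\sigma,\sigma'$. Call a cross edge of $\sigma$ \emph{shared} if the corresponding edge of $H_\sigma$ also lies in $H_{\sigma'}$. Let $m_0$ be the number of shared edges. Given $\cP$ and~$\chi$, let $z_{\alpha\beta}$ be the proportion of the cross edges of $\sigma$ between $V_\alpha$ and $V_\beta$ which are not shared. For $0\le z\le1$ put
$$\psi(z):=-\ln\frac{1-2\rho+\rho^{1+z}}{1-\rho}-\kappa\lambda z,\qquad\text{and let}\qquad\Psi:=\Big(\frac kQ\Big)^2\sum_{\alpha<\beta}\psi(z_{\alpha\beta}).$$

We apply Lemma~\ref{lem:dec} and~\eqref{eq:poi} to $H_\sigma\cup H_{\sigma'}$ with $\Phi:=\eps^{\un(H_\sigma)+\un(H_{\sigma'})}$. The type of an edge records whether it lies in both graphs, only in the first or only in the second. Suppose that both configurations satisfy~(B1), and write $z=z_{\alpha\beta}$. Then the three Poisson means in~\eqref{eq:poi} are $\theta(1-z)$, $\theta z$ and $\theta z$, up to $O_c(\eps)$. So the corresponding expectation is $1-2\rho+\rho^{1+z}+O_c(\eps)$. The edges between the two parts contribute $\kappa\lambda(1+z)+O_c(\eps)$ to the exponent for each pair of colours, and only $O_c(\eps)K$ edges lie inside parts. Since $\Phi\ge e^{-\eps K}$ on $\cA_\sigma\cap\cA_{\sigma'}$, we obtain
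\begin{equation}\label{eq:pair}
\prob(\cA_\sigma\cap\cA_{\sigma'})\le e^{-3K}+e^{-\varphi K+O_c(\eps)K}\sum_\cP\E\big(1_{\{\sigma\text{ is $\cP$-balanced}\}}\,e^{-\Psi}\big).
\end{equation}

The function $1-2\rho+\rho^{1+z}$ is log-convex, so $\psi$ is concave. Also $\psi(0)=0$, $\psi(1)=\varphi$ and $\psi(z)\ge\rho(1-e^{-\theta z})-\rho^2\lambda z$. Hence
\begin{equation}\label{eq:psi}
\psi(z)\ge\varphi z\qquad\text{and}\qquad\psi(z)\ge\frac\rho2\min\{\theta z,1\}.
\end{equation}
If $\sigma$ is $\cP$-balanced, the first bound gives
\begin{equation}\label{eq:lin}
\Psi\ge\frac\varphi\lambda(m-m_0)-O_c(\eps)K.
\end{equation}

Let $S$ be the set of vertices which lie in an unspoilt piece in both configurations, and whose path to the root is the same in both. Let $W:=V(G_0)\setminus S$. Note that $S$ is a union of subtrees of pieces of~$\sigma$, each containing the root.

Consider a shared edge $uv$, and let $x$ and $y$ be the roots of $u$ and $v$ in~$\sigma$. Each configuration gives a path from $x$ to $y$ through one cross edge. The two paths coincide, as there is no short cycle nearby. If both use the same cross edge, then $u,v\in S$. Otherwise we may assume that the cross edge $u'v'$ of $\sigma'$ is nearer to~$y$, with $v'$ on the side of~$y$. Then $u,v'\in S$, the parent of $v$ in $\sigma'$ is~$u$, and $u'v'$ is an edge of a piece of~$\sigma$. It follows that
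\begin{equation}\label{eq:shared}
m_0\le e(S)+c^{0.1}|S|,\quad\text{and each vertex of $W$ lies on at most one shared edge.}
\end{equation}

\subsection{The second moment}
We fix $\sigma$ and average~\eqref{eq:pair} over~$\sigma'$.

\medskip\noindent\textbf{Case 1: $|S|\le0.8n$.} By~\eqref{eq:sparse}, \eqref{eq:par} and~\eqref{eq:shared} we have $\varphi m_0/\lambda\le0.86\ell|S|$. So~\eqref{eq:lin} gives
$$e^{-\Psi}\le e^{-\varphi K+O_c(\eps)K}c^{0.86|S|}.$$
Suppose that a given set $S$ contains $i$ roots of~$\sigma$. By~\eqref{eq:ust}, it arises with $\nu$-probability at most $2M^{-i}(50/c)^{|S|-i}$. An unspoilt piece has at most $(ec^{0.1})^j$ subtrees of order $j$ containing its root. Hence the mean of $c^{0.86|S|}$ is at most
$$2\Big(1+\frac c{50M}\sum_{j\ge1}(50ec^{-0.04})^j\Big)^{n/L}\le2e^{cn/(LM)}.$$
So the main term of~\eqref{eq:pair} contributes at most $\exp(-2\varphi K+cn/(LM)+O_c(\eps)K)$ in this case.

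\medskip\noindent\textbf{Case 2: $|S|>0.8n$.} We also fix $\cP$ and a colouring for which $\sigma$ is $\cP$-balanced. Given~$W$, the tree of $\sigma'$ is determined by the parents of the vertices of $W$ within their pieces and by the at most $n/L$ edges between pieces. (Here spoilt pieces are rooted arbitrarily.) So by~\eqref{eq:tau}, a given set $W$ arises with $\nu$-probability at most
\begin{equation}\label{eq:W}
(2c)^{|W|}e^{-hn+O^*(\eta)n}.
\end{equation}
We need two lower bounds on~$\Psi$. The first pays for the factor $(2c)^{|W|}$ and the second pays for the choice of~$W$.

As $|W|\le0.2n$, inequality~\eqref{eq:sparse} shows that at least $0.775c|W|$ edges of $G_0$ meet~$W$. At most $|W|$ of these lie inside unspoilt pieces of~$\sigma$, because $W$ is closed under taking descendants. At most $|W|$ are shared, by~\eqref{eq:shared}. So $m-m_0\ge0.75c|W|-O^*(\eta)n$. By~\eqref{eq:par} and~\eqref{eq:lin},
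\begin{equation}\label{eq:first}
\tfrac34\Psi\ge|W|\ln(2c)-O^*(\eta)n.
\end{equation}

Next let $w_\alpha:=|W\cap V_\alpha|/|V_\alpha|$. For fixed~$\alpha$, consider the $\lceil Q/2\rceil$ parts $\beta\ne\alpha$ for which $z_{\alpha\beta}$ is smallest. By (B1), there are at most $0.505cn/Q$ cross edges between $V_\alpha$ and these~$V_\beta$. By (B2), (B3) and~\eqref{eq:shared}, at least $(c/4-1)(0.99w_\alpha-c^2\eta)n/Q$ of them are not shared. So each of the remaining parts, of which there are at least $0.49Q$, satisfies $z_{\alpha\beta}\ge0.48w_\alpha-O^*(\eta)$. Now~\eqref{eq:par} and the second bound in~\eqref{eq:psi} give
\begin{equation}\label{eq:second}
\tfrac14\Psi\ge\sum_\alpha\min\Big\{\frac{\ell^2|W\cap V_\alpha|}{38},\ \frac{\ell n}{17Q}\Big\}-O^*(\eta)n.
\end{equation}
The set $W$ contains all spoilt pieces of~$\sigma$, so it is determined by the sets $W\cap V_\alpha$. Combining \eqref{eq:W}--\eqref{eq:second}, we see that the sum of $\nu(\sigma')e^{-\Psi}$ over all $\sigma'$ in Case~2 is at most
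$$e^{-hn+O^*(\eta)n}\prod_\alpha\Big(\big(1+e^{-\ell^2/38}\big)^{|V_\alpha|}+2^{|V_\alpha|}e^{-\ell n/(17Q)}\Big)=e^{-hn+O^*(\eta)n}\le e^{-\varphi K}.$$
The last inequality follows from~\eqref{eq:par}. So the main term of~\eqref{eq:pair} contributes at most $\exp(-2\varphi K+O_c(\eps)K)$ in this case.

\medskip
As $\varphi\le1$, the term $e^{-3K}$ in~\eqref{eq:pair} is negligible. Since $\eps$ is small in terms of~$c$, the two cases and~\eqref{eq:EZ2} give
\begin{equation}\label{eq:pos2}
\prob(Z>0)\ge(\E Z)^2/\E Z^2\ge\exp(-2c\eta^{20}n/L).
\end{equation}

\subsection{Completing the minor}
Let $\cB$ be the set of colourings for which $\un(H_\sigma)>\eta^6n$ for every~$\sigma$. Consider a colouring with $Z>0$, and a configuration $\sigma$ for which $\cA_\sigma$ holds. Recolouring one root changes $\un(H_\sigma)$ by at most $3c^2L$. So every colouring in $\cB$ differs from ours on at least $\eta^6n/(4c^2L)$ of the at most $n/L$ roots of~$\sigma$. By~\eqref{eq:tal} and~\eqref{eq:pos2},
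$$\prob(\cB)\le\exp\Big(\frac{2c\eta^{20}n}L-\frac{\eta^{12}n}{64c^4L}\Big)=o(1).$$
So a.a.s.\ there are $k$ candidate branch sets with at most $U:=\eta^6n$ unjoined pairs.

The edges of $G_2$ between $P$ and the handles have not been exposed. Each vertex of $P$ sends such an edge to each handle independently, with probability at least $\pi:=\eta/k$. Since $k\le\sqrt{cn}$, we have $40(U+\sqrt U/\pi)\le\eta n/6\le|P|$. By Lemma~\ref{lem:join}, a.a.s.
$$\ccl(G)\ge k-2\eta^3\sqrt n\ge(1-\sqrt\eta)\gamma\sqrt n.$$
As $\sqrt\eta=e^{-(\ln c)^2/100}$, this proves Theorem~\ref{thm2}.

\end{document}
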